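\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Simple medial groupoids and simple entropic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all simple medial groupoids, finite and infinite. More generally, we prove that a simple entropic algebra of any type is affine, flat or tropical if its operations are surjective, or if it has no one-element subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

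A \emph{medial groupoid} is a set with a binary operation that satisfies the law
$$(xy)(uv)=(xu)(yv).$$
The law says that multiplication is a homomorphism $A^2\to A$. An algebra of arbitrary type is \emph{entropic} if each of its basic operations is a homomorphism $A^n\to A$. Commutative semigroups, modules and semimodules with commuting scalars, and convex sets are all entropic. Three kinds of medial groupoids will concern us:
\begin{itemize}
\item a field with $xy=\alpha x+\beta y+c$ (the \emph{affine} kind);
\item an abelian group with an extra element $o$, where $xy=x+\alpha$ if $x+\alpha=y+\beta$ in the group, and all other products equal $o$ (the \emph{flat} kind);
\item the real line with $xy=\max(x+\alpha,y+\beta)$ (the \emph{tropical} kind).
\end{itemize}

A simple module over a commutative ring is a line over a field. What is the corresponding statement when only the entropic law is assumed? For groupoids, the problem goes back to the monograph of Je\v zek and Kepka \cite{JK}, where the finite simple medial groupoids are found. It is the basic case of the task, formulated in \cite{CJK}, of describing the simple algebras that satisfy strong linear identities. To our knowledge, neither the infinite simple medial groupoids nor the simple entropic algebras with one operation of higher arity have been determined.

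We show that the three constructions above are essentially the only ones. Theorem \ref{thm:main} describes the simple entropic algebras with surjective operations, of any number and any arities, and for finite types it gives an exact list. The list of all simple medial groupoids is Corollary \ref{cor:groupoids}. There are $2^{2^{\aleph_0}}$ of them, and none is larger than the continuum. Theorem \ref{thm:general} reduces the assumption of surjectivity to those operations $f$ for which $f(x,\dots,x)$ is constant. Some assumption is needed: already with two binary operations, arbitrary quasigroups can be encoded in simple entropic algebras (Example \ref{ex:wild}).

The closest earlier results on infinite algebras assume either idempotence or the presence of an addition. Kearnes \cite{Kea} described the simple idempotent entropic algebras. Je\v zek \cite{Jez} found the simple semilattices with two commuting automorphisms, and Mar\'oti \cite{Mar} did so for any abelian group of automorphisms. Simple semimodules over commutative semirings are treated in \cite{JKs}, and simple commutative semirings in \cite{EHJK}. Our flat and tropical algebras are subreducts of algebras from these papers, and we claim no novelty for the constructions. Our contribution is the proof that nothing else occurs.

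Two obstacles separate the general problem from the one for semimodules. First, an entropic algebra need not embed into a semimodule over a commutative semiring, even if it is idempotent \cite{St06}. Second, when it does embed, its image need not be closed under addition or under scalars, and the semimodule that it generates need not be simple. We overcome both by the same observation: in a simple algebra, any two points are kept apart by arbitrarily long compositions of translations (Lemma \ref{lem:separate}).

\subsection*{Contents}
Section \ref{sec:translations} develops a calculus of translations. Section \ref{sec:flat} settles the case with an absorbing element. For the remaining algebras, Section \ref{sec:linear} constructs a linear representation, and Section \ref{sec:dichotomy} turns it into an affine or a tropical embedding. The classification is assembled in Section \ref{sec:classification}. Section \ref{sec:note} deals with operations that are not surjective.

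\subsection*{Notation and basic terminology}
All operations are finitary. An algebra is \emph{simple} if it has exactly two congruences. We call it \emph{reduced} if every basic operation has positive arity and depends on all of its variables. Discarding constant operations and inessential variables preserves the congruences and the entropic law, so it suffices to consider reduced algebras.

An $n$-ary basic operation $f$ has $n$ \emph{places}, which are formal symbols $f_1,\dots,f_n$. We write $M$ for the free commutative monoid and $\Gamma\supseteq M$ for the free abelian group on the set of all places, both multiplicatively. The \emph{multiples} of $v\in M$ are the elements of $vM$.

A \emph{translation} at the place $f_i$ is a mapping $x\mapsto f(c_1,\dots,c_{i-1},x,c_{i+1},\dots,c_n)$. For $w\in M$, let $P_w$ be the set of compositions of translations whose places have product $w$; the set $P_1$ consists of the identity. We write $a\to_w b$ if $p(a)=b$ for some $p\in P_w$. The congruence generated by a pair $(a,b)$ is the equivalence generated by the pairs $(p(a),p(b))$ with $p\in\bigcup_w P_w$. A subset closed under all translations is a block of a congruence. In a simple algebra, such a subset is therefore everything as soon as it has two elements.

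\section{Translations}\label{sec:translations}

We begin with the general form of the three constructions.

\begin{example}\label{ex:three}
Let a \emph{weight} $\alpha_s$ be given for every place $s$.
\begin{enumerate}
\item If the weights are non-zero elements of a field $F$, define operations on $F$ by
$$f(x_1,\dots,x_n)=\alpha_{f_1}x_1+\dots+\alpha_{f_n}x_n+c_f,$$
where the constants satisfy $(\sum_i\alpha_{f_i}-1)c_g=(\sum_j\alpha_{g_j}-1)c_f$ for all $f,g$. This is an \emph{affine algebra} over $F$.
\item If the weights lie in an abelian group $G$, define operations on $G\cup\{o\}$ by
$$f(x-\alpha_{f_1},\dots,x-\alpha_{f_n})=x\qquad(x\in G),$$
with the value $o$ on all other tuples. This is a \emph{flat algebra} over $G$.
\item If the weights are real numbers, define operations on $\R$ by
$$f(x_1,\dots,x_n)=\max(x_1+\alpha_{f_1},\dots,x_n+\alpha_{f_n}).$$
This is a \emph{tropical algebra}.
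\end{enumerate}
All of them are entropic. The condition on the constants in (1) is exactly the entropic law. In (2) and (3), the operations are built from a semilattice operation and commuting automorphisms of it.
\end{example}

\emph{Until the end of Section \ref{sec:dichotomy}, $A$ is a simple reduced entropic algebra whose basic operations are surjective and not all unary.}

\begin{lemma}\label{lem:twins}
Let $v,w\in M$ and let $f$ be an $n$-ary basic operation.
\begin{enumerate}
\item $P_vP_w=P_{vw}$.
\item For every $p\in P_w$ there are $p_1,\dots,p_n\in P_w$ such that
\begin{equation}\label{eq:twins}
p(f(x_1,\dots,x_n))=f(p_1(x_1),\dots,p_n(x_n))\quad\text{for all }x_1,\dots,x_n\in A.
\end{equation}
Conversely, for all $p_1,\dots,p_n\in P_w$ there is $p\in P_w$ satisfying \eqref{eq:twins}.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $w$ is a place, say $w=g_1$. The entropic law gives
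$$g(f(x_1,\dots,x_n),c_2,\dots,c_m)=f\big(g(x_1,c_{21},\dots,c_{m1}),\dots,g(x_n,c_{2n},\dots,c_{mn})\big)$$
whenever $c_j=f(c_{j1},\dots,c_{jn})$ for all $j$. Since $f$ is surjective, this proves both parts of (2) for a place. Fixing all variables but one in \eqref{eq:twins}, we get $P_sP_t\subseteq P_tP_s$ for all places $s,t$, and (1) follows. By (1), all members of $P_w$ can be written with their places in the same order, so (2) follows by induction on the length of $w$.
\end{proof}

Two consequences will be used freely. If $a_i\to_w b_i$ for all $i$, then $f(a_1,\dots,a_n)\to_w f(b_1,\dots,b_n)$. Also, by surjectivity, for every $b\in A$ and $w\in M$ there is $a\in A$ with $a\to_w b$.

\begin{lemma}\label{lem:separate}
Let $a\neq b$ in $A$ and let $v\in M$.
\begin{enumerate}
\item There is $p\in P_v$ with $p(a)\neq p(b)$.
\item For every non-constant mapping $q$ defined on $A$, there are a multiple $w$ of $v$ and $r\in P_w$ with $qr(a)\neq qr(b)$.
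\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a place $s$, the intersection of the kernels of all members of $P_s$ is a congruence, by \eqref{eq:twins}. It is not $A^2$, because $A$ is reduced, so it is the equality. This is the claim for $v=s$, and induction gives the rest.

(2) Take $p$ from (1). The pairs $(p'p(a),p'p(b))$, where $p'$ is a composition of translations, generate $A^2$ as an equivalence. Hence one of them lies outside the kernel of $q$.
\end{proof}

An element is \emph{absorbing} if every translation fixes it. There is at most one such element, since some operation is not unary. Let $A^*$ be the set of non-absorbing elements. For $a\in A^*$, the images of $a$ under compositions of translations form a set that has at least two elements and is closed under translations. Hence
\begin{equation}\label{eq:connected}
\text{for all $a\in A^*$ and $b\in A$, there is $w\in M$ with $a\to_w b$.}
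\end{equation}

For $a\in A^*$, put $C_a=\{w\in M: a\to_w a\}$, and let $H\leq\Gamma$ be the subgroup generated by all these sets. Fix $a_0\in A^*$ and define
$$\deg:A^*\to\Gamma/H,\qquad \deg a=wH\ \text{ if }\ a_0\to_w a.$$
The choice of $w$ does not matter: if $a\to_u a_0$, then $wu\in H$. For $a,b\in A^*$, the relation $a\to_w b$ implies $\deg b=w\deg a$. The next lemma is a converse, for several pairs at once.

\begin{lemma}\label{lem:synchro}
Let $a_j,b_j\in A^*$ and $\gamma_j\in\Gamma$ satisfy $\deg b_j=\gamma_j\deg a_j$ for $j=1,\dots,k$. Then there is $w\in M$ such that $w\gamma_j\in M$ and $a_j\to_{w\gamma_j}b_j$ for every $j$.
\end{lemma}

\begin{proof}
Choose $u_j$ with $a_j\to_{u_j}b_j$. Then $\gamma_j/u_j\in H$. Hence there is a finite set $D\subseteq A^*$, containing all $b_j$, such that $\gamma_j/u_j=c_j/c_j'$ with $c_j,c_j'$ in the monoid $C$ generated by $\bigcup_{d\in D}C_d$. By \eqref{eq:connected}, there is a closed walk along translations that visits every element of $D$. Let $z$ be the product of its places. Starting the walk at $b_j$ and inserting loops at the elements of $D$, we see that $zC\subseteq C_{b_j}$. Put $w=zc_1'\cdots c_k'$. Then $w\gamma_j\in u_jzC$, and so $a_j\to_{w\gamma_j}b_j$.
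\end{proof}

\section{Absorbing elements}\label{sec:flat}

\begin{proposition}\label{prop:flat}
If $A$ has an absorbing element, then $A$ is isomorphic to a flat algebra whose weights generate the underlying group as a monoid. Conversely, every such flat algebra with a non-unary operation is simple.
\end{proposition}

\begin{proof}
Let $o$ be the absorbing element, and let $\kappa$ be the equivalence whose blocks are $\{o\}$ and the fibres of $\deg$. Suppose that $a_i\mathrel\kappa b_i$ for all $i$, and that $f(\bar b)\neq o$. Then all $a_i,b_i$ lie in $A^*$, and Lemma \ref{lem:synchro} gives $w$ with $a_i\to_w b_i$ for all $i$. Hence $f(\bar a)\to_w f(\bar b)$, and thus $f(\bar a)\neq o$. Moreover,
$$\deg f(\bar a)=f_1\deg a_1=f_1\deg b_1=\deg f(\bar b).$$
So $\kappa$ is a congruence. It is not $A^2$, and therefore $\deg$ is injective.

Put $G=\Gamma/H$. Given a place $s$ and $b\in A^*$, choose $a$ with $a\to_s b$. Then $a\in A^*$ and $\deg a=s^{-1}\deg b$. By \eqref{eq:connected}, $b\to_u a$ for some $u\in M$, so $su\in H$. Hence the places generate $G$ as a monoid, and so do their inverses. The image of $\deg$ is closed under multiplication by these inverses, so $\deg$ is a bijection onto $G$.

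Identify $A^*$ with $G$. If $f(\bar a)=b\in G$, then $a_i=f_i^{-1}b$ for all $i$. Since $f$ is surjective, this tuple does have the value $b$, for every $b\in G$. Thus $A$ is the flat algebra with weights $sH$.

For the converse, let a congruence contain a pair $(a,b)$ with $a\in G$ and $b\neq a$. A non-unary operation has a translation that maps $a$ into $G$ and everything else to $o$. So some $x\in G$ is congruent to $o$. Then so is $x+\alpha_s$ for every place $s$, and consequently so is every element of $G$.
\end{proof}

\section{Linear representation}\label{sec:linear}

\emph{In this section and the next, $A$ has no absorbing element.} For a non-unary $f$ and any $a,b\in A$, we have $f_1\deg a=\deg f(a,b,\dots,b)=f_2\deg b$. So $\deg$ is constant, every place lies in $H$, and $H=\Gamma$. Therefore Lemma \ref{lem:synchro} applies to arbitrary $a_j,b_j\in A$ and $\gamma_j\in\Gamma$.

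For an $n$-ary basic operation $f$ and an $n\times n$ matrix $X=(x_{ij})$ over $A$, put
$$\hat f(X)=f\big(f(x_{11},\dots,x_{1n}),\dots,f(x_{n1},\dots,x_{nn})\big).$$
The entropic law gives $\hat f(X)=\hat f(X^T)$. The \emph{Szendrei identities} state that a single pair of entries $x_{kl},x_{lk}$ may be exchanged. For $n\geq3$ they do not follow from the entropic law \cite{St06}, but in our situation simplicity forces them.

\begin{lemma}\label{lem:szendrei}
If $X'$ arises from $X$ by exchanging $x_{kl}$ and $x_{lk}$, where $k\neq l$, then $\hat f(X)=\hat f(X')$.
\end{lemma}

\begin{proof}
Both parts of Lemma \ref{lem:twins}(2) hold with $\hat f$ in place of $f$, by applying them twice. Take a non-constant $q\in P_{f_1}$, and translations $q_{ij}(x)=f(x,c_{ij},\dots)$ such that $q\hat f(Z)=\hat f((q_{ij}(z_{ij})))$ for all matrices $Z$. Fix $e\in A$. By Lemma \ref{lem:synchro}, there is $u\in M$ with $e\to_u c_{kl}$ and $e\to_u c_{lk}$. Put $v=uf_2$. Then $e\to_v y$ for every $y$ in the image of $q_{kl}$ or of $q_{lk}$.

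Suppose that $\hat f(X)\neq\hat f(X')$. By Lemma \ref{lem:separate}(2), there are a multiple $w$ of $v$ and $r\in P_w$ such that $p=qr$ satisfies $p\hat f(X)\neq p\hat f(X')$. We can write $p\hat f(Z)=\hat f((p_{ij}(z_{ij})))$, where $p_{ij}=q_{ij}r_{ij}$ and $r_{ij}\in P_w$.

Choose $d$ with $d\to_{wf_1/v}e$. By the choice of $v$, there are $p_{kl}',p_{lk}'\in P_{wf_1}$ such that
$$p_{kl}'(d)=p_{kl}(x_{kl}),\qquad p_{lk}'(d)=p_{lk}(x_{lk}).$$
Put $p_{ij}'=p_{ij}$ at the other positions. There is a mapping $p'$ with $p'\hat f(Z)=\hat f((p_{ij}'(z_{ij})))$ for all $Z$. Let $Y$ be the matrix $X$ with both $x_{kl}$ and $x_{lk}$ replaced by $d$. Comparing entries, we obtain
$$p\hat f(X)=p'\hat f(Y)=p'\hat f(Y^T)=p\hat f((X')^T)=p\hat f(X'),$$
a contradiction.
\end{proof}

By a \emph{semimodule} we mean a commutative monoid $(S,+)$ on which $\Gamma$ acts by automorphisms, that is, a semimodule over the group semiring $\N[\Gamma]$. Given Lemma \ref{lem:szendrei}, the next statement is essentially the embedding theorem of Stronkowski \cite{St09}, which for groupoids is due to Je\v zek and Kepka \cite{JKr}. We include a proof of the form that we need.

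\begin{proposition}\label{prop:linear}
There is a semimodule $S\supseteq A$ such that $f(a_1,\dots,a_n)=f_1a_1+\dots+f_na_n$ for every basic operation $f$ and all $a_i\in A$.
\end{proposition}

\begin{proof}
Call a term \emph{full} if all its leaves have the same depth, the leaves carry distinct variables, and all inner nodes of any one level carry the same operation. The \emph{slope} of a node is the product of the places on the path to it from the root. By the entropic law, the levels of a full term can be reordered without changing its value, with each variable keeping its slope.

Regard a leaf as a word with one letter for each level. If two levels carry the same operation, move them to the bottom and apply Lemma \ref{lem:szendrei}. This shows that the value is unchanged when we transpose two leaves whose words differ by exchanging the letters at these levels. Such transpositions generate all permutations of the leaves that preserve slopes. So the value of a full term depends only on the multiset of pairs (slope, entry) at its leaves.

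Let $N$ be the free commutative monoid on the symbols $\gamma a$, where $\gamma\in\Gamma$ and $a\in A$. A \emph{step} replaces a summand $\gamma f(a_1,\dots,a_n)$ by $\sum_i(\gamma f_i)a_i$, or conversely. Let $S$ be the quotient of $N$ by the equivalence generated by the steps. It is a semimodule, and we must prove that $a=b$ whenever $1a$ and $1b$ are joined by a chain of steps.

Assume first that all coefficients in the chain lie in $M$. Only finitely many operations $g$ have places occurring in them. Let $d_g(w)$ be the total degree of $w$ in the places of $g$, and let $m$ bound these numbers for all coefficients $w$ in the chain. Let $T_w$ be a full term with $m-d_g(w)$ levels of each such $g$. An \emph{expansion} of a summand $wc$ is a sum $\sum_\ell(ww_\ell)c_\ell$ over the leaves $\ell$ of $T_w$, where $w_\ell$ is the slope of $\ell$ and $T_w$ has the value $c$ at $(c_\ell)$. Expansions exist by surjectivity. A member of the chain is expanded by expanding each summand.

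The multiset of coefficients of an expansion does not depend on the choices made, and two neighbours in the chain have a common expansion. So this multiset is always the multiset of slopes of the leaves of $T_1$, and we can evaluate $T_1$ at every expansion. The value does not change if we alter the expansion of one summand $wc$. Indeed, order the levels of $T_1$ so that $T_w$ is the subterm at a node of slope $w$, and put the expansion of $wc$ on the leaves of that subterm, which then has the value $c$. Hence every member of the chain has a well-defined value, and neighbours have the same value. The ends have the values $a$ and $b$, so $a=b$.

For an arbitrary chain, choose $v\in M$ that multiplies all its coefficients into $M$, and let $p\in P_v$. Unfolding the translations in $p$, we find $y\in N$ such that, for every $c\in A$, the element $1p(c)$ is joined to $vc+y$ by a chain with coefficients in $M$. So $1p(a)$ and $1p(b)$ are joined by such a chain, and $p(a)=p(b)$. Lemma \ref{lem:separate}(1) gives $a=b$.
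\end{proof}

\section{Affine and tropical embeddings}\label{sec:dichotomy}

Take $S$ from Proposition \ref{prop:linear}, generated by $A$. By Zorn's lemma, we may factor it by a congruence that is maximal among those that restrict to the equality on $A$. Every congruence of $S$ restricts to a congruence of $A$, so from now on
\begin{equation}\label{eq:tight}
\text{every congruence of $S$ other than the equality contains $A^2$.}
\end{equation}
We will apply this to a few natural congruences, of the kind familiar from the study of simple semimodules and semirings \cite{JKs,EHJK}.

\begin{proposition}\label{prop:affine}
If $(S,+)$ is cancellative, then $A$ embeds into an affine algebra over a field that is generated, as a ring, by the weights and their inverses.
\end{proposition}

\begin{proof}
The group of differences of $S$ is a $\Z[\Gamma]$-module. By \eqref{eq:tight}, each of its non-zero submodules contains the submodule $D$ generated by $A-A$. So $D$ is a simple module, isomorphic to a field $F=\Z[\Gamma]/\mathfrak m$. Fix $e\in A$. The mapping $a\mapsto a-e$ is the required embedding, since
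$$f(a_1,\dots,a_n)-e=\sum_if_i(a_i-e)+(f(e,\dots,e)-e).\qedhere$$
\end{proof}

Write $x\leq y$ if $y=x+z$ for some $z\in S$. This preorder is compatible with addition and with the action of $\Gamma$, and $a\to_wb$ implies $wa\leq b$.

\begin{lemma}\label{lem:bound}
For all $x\in S$ and $b\in A$, there is $\gamma\in\Gamma$ with $\gamma x\leq b$.
\end{lemma}

\begin{proof}
Write $b=f(b_1,\dots,b_n)$ with $n\geq2$. By Lemma \ref{lem:synchro}, there is $w$ with $wf_j^{-1}b\leq b_j$ for $j=1,2$. Then $2wb\leq f_1b_1+f_2b_2\leq b$, and so $2^kw^kb\leq b$ for all $k$. Now let $x=\gamma_1a_1+\dots+\gamma_ka_k$ with $a_j\in A$. The same lemma gives $v$ with $v\gamma_ja_j\leq b$ for all $j$. Hence $w^kvx\leq kw^kb\leq b$.
\end{proof}

For the rest of the section, assume that $(S,+)$ is not cancellative. The pairs $(x,y)$ such that $x+z=y+z$ for some $z$ form a congruence. By \eqref{eq:tight}, we can fix $a\neq b$ in $A$ and $z\in S$ with
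$$a+z=b+z.$$
Take a non-constant translation $q(x)=f(x,c,\dots)$ of a non-unary operation, and put $u=f_1^{-1}f_2c$. If $r\in P_w$, then $qr(x)=f_1(wx+u)+y$ for some $y\in S$ independent of $x$. So Lemma \ref{lem:separate}(2) yields
\begin{equation}\label{eq:survive}
\text{every $v\in M$ has a multiple $w$ such that $wa+u\neq wb+u$.}
\end{equation}

Let $0\neq Q\in\N[\Gamma]$. Since $Qb\geq\gamma b$ for some $\gamma\in\Gamma$, Lemma \ref{lem:bound} gives $\gamma_1,\gamma_2\in\Gamma$ with $z\leq\gamma_1Qb$ and $\gamma_2Qb\leq u$. Write $\gamma_2/\gamma_1=v/v'$ with $v,v'\in M$. For every multiple $w$ of $v$, the element $w'=w\gamma_1/\gamma_2$ lies in $M$, and we have
\begin{equation}\label{eq:deep}
wz\leq\gamma_2w'Qb,\qquad\gamma_2Qb\leq u.
\end{equation}

\begin{lemma}\label{lem:injective}
Let $0\neq Q\in\N[\Gamma]$. Then $sQb\not\leq Qb$ for some place $s$, and multiplication by $Q$ is injective on $S$.
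\end{lemma}

\begin{proof}
If $sQb\leq Qb$ for all places $s$, then \eqref{eq:deep} gives $wz\leq u$ for all multiples $w$ of $v$. Hence $wa+u=wb+u$ for these $w$, contrary to \eqref{eq:survive}.

If multiplication by $Q$ were not injective, it would be constant on $A$, by \eqref{eq:tight}. Then $f_iQb\leq Qf(b,\dots,b)=Qb$ for every place $f_i$, which we have just excluded.
\end{proof}

\begin{lemma}\label{lem:idempotent}
The monoid $(S,+)$ is a semilattice.
\end{lemma}

\begin{proof}
Put $x\approx y$ if $x\leq ny$ and $y\leq nx$ for some positive integer $n$. This is a congruence, and $x\approx2x$. It suffices to show that $\approx$ is the equality.

Otherwise $\approx$ contains $A^2$. For every place $f_i$ we then have $f_ib\leq f(b,\dots,b)\leq nb$ for some $n$. So every $w'\in M$ satisfies $w'b\leq nb$ for some $n$. By \eqref{eq:deep} with $Q=1$, every multiple $w$ of $v$ satisfies $wz\leq nu$ for some $n$, and hence $wa+nu=wb+nu$. Applying this equation $n$ times, we get $n(wa+u)=n(wb+u)$. By Lemma \ref{lem:injective}, $wa+u=wb+u$, contrary to \eqref{eq:survive}.
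\end{proof}

Thus $\leq$ is a partial order with join $+$. For $\gamma,\gamma'\in\Gamma$, write $\gamma\preceq\gamma'$ if $\gamma x\leq\gamma'x$ for all $x\in S$. This preorder is compatible with multiplication. We write $\prec$ for its strict part.

\begin{lemma}\label{lem:total}
The preorder $\preceq$ is total. Moreover,
\begin{enumerate}
\item if $\gamma\succ1$ and $c,d\in A$, then $c\leq\gamma^nd$ for some $n\geq 0$;
\item $\gamma\preceq\gamma'$ if and only if $\gamma b\leq\gamma'b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x\equiv_\gamma y$ if $x\leq(1+\gamma)^ny$ and $y\leq(1+\gamma)^nx$ for some $n$. This is a congruence, and $x\equiv_\gamma x+\gamma x$. So if $\equiv_\gamma$ is the equality, then $\gamma\preceq1$.

Suppose that neither $\gamma\preceq1$ nor $\gamma^{-1}\preceq1$. By \eqref{eq:tight}, the pair $(a,b)$ lies in both $\equiv_\gamma$ and $\equiv_{\gamma^{-1}}$. For large $n$ and $Q=(1+\gamma)^n$, we get $a\leq Qb$ and $\gamma^na\leq Qb$. We now use a standard identity of idempotent semirings: both $Q(1+\gamma^n)$ and $Q^2$ act on $S$ as $1+\gamma+\dots+\gamma^{2n}$. It gives $Q^2a=Q(a+\gamma^na)\leq Q^2b$. By symmetry $Q^2a=Q^2b$, contrary to Lemma \ref{lem:injective}. So $\preceq$ is total.

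If $\gamma\succ1$, then $\equiv_\gamma$ contains $A^2$ and $1+\gamma$ acts as $\gamma$. This proves (1). It follows that $\gamma^{-n}b\leq a\leq\gamma^nb$ for some $n$. Since $a\neq b$, we must have $\gamma b>b$. Together with totality, this proves (2).
\end{proof}

\begin{proposition}\label{prop:tropical}
If $(S,+)$ is not cancellative, then $A$ embeds into a tropical algebra with a positive weight.
\end{proposition}

\begin{proof}
We first show that the totally ordered group obtained from $(\Gamma,\preceq)$ is archimedean. Let $\gamma\succ1$. It suffices to bound every place between two powers of $\gamma$.

Let $f$ be a basic operation and let $f_j$ be a largest of its places. Then $f_jb=f(b,\dots,b)\in A$, so $\gamma^{-n}\preceq f_j\preceq\gamma^n$ for some $n$, by Lemma \ref{lem:total}. Suppose that another place $f_i$ satisfies $f_i\preceq\gamma^{-m}f_j$ for all $m\geq0$. Then $f_ic\leq f_jd$ for all $c,d\in A$, by Lemma \ref{lem:total}(1). So $f$ does not depend on its $i$-th variable, a contradiction. Hence $\gamma^{-m}f_j\preceq f_i\preceq f_j$ for some $m$, as required.

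By H\"older's theorem, an archimedean totally ordered group embeds into $\R$. So there is a homomorphism $\chi:\Gamma\to(\R,+)$ such that $\gamma\preceq\gamma'$ if and only if $\chi(\gamma)\leq\chi(\gamma')$. For a non-empty sum $x$ of elements of $\Gamma A$, put
$$\varphi(x)=\inf\{\chi(\gamma):x\leq\gamma b\}.$$
By Lemma \ref{lem:bound}, $x$ lies between two elements of $\Gamma b$, so $\varphi(x)$ is a real number by Lemma \ref{lem:total}(2). We have
$$\varphi(b)=0,\qquad\varphi(\gamma x)=\chi(\gamma)+\varphi(x),\qquad\varphi(x+y)=\max(\varphi(x),\varphi(y)).$$
Thus $\varphi$ restricts to a homomorphism from $A$ to the tropical algebra with weights $\chi(s)$. By Lemma \ref{lem:injective} with $Q=1$, some place $f_i$ has a positive weight. Then $\varphi(f(b,\dots,b))>\varphi(b)$. So $\varphi$ is not constant on $A$, and by simplicity it is injective on $A$.
\end{proof}

\section{Classification theorem}\label{sec:classification}

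It remains to decide which subalgebras of affine and tropical algebras occur. In the affine case we use quotients of two translations at the same place, which play the role of the displacement group of a medial quandle \cite{Joy,JPSZ}.

\begin{lemma}\label{lem:finite}
Consider an affine algebra of finite type, with a non-unary operation, over a field $F$ that is generated as a ring by the weights and their inverses. Then $F$ is finite, the algebra is simple, and its proper subalgebras have at most one element.
\end{lemma}

\begin{proof}
A field that is finitely generated as a ring is finite. So the weights alone generate $F$, and all translations are permutations of finite order. Hence subalgebras and congruences are invariant under the inverses of translations. Let $f$ be non-unary, and let $p(x)=f(x,c,\dots)$ and $p'(x)=f(x,c',\dots)$ differ only in the second argument. Then
$$p^{-1}p'(x)=x+\alpha_{f_1}^{-1}\alpha_{f_2}(c'-c).$$
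If $B$ is a subalgebra with at least two elements, it follows that the group $\{e\in F:B+e=B\}$ is non-zero. Conjugation by translations of $B$ shows that this group is closed under multiplication by the weights. So it is an ideal of $F$, and $B=F$. Likewise, a congruence is invariant under all mappings $x\mapsto x+e$, so its blocks are the cosets of a subgroup, which again is an ideal.
\end{proof}

\begin{lemma}\label{lem:line}
Let $A$ be a non-empty subalgebra of a tropical algebra that has a non-unary operation and a positive weight. Let $W$ be the additive monoid generated by the weights. Then $A$ is simple with surjective operations if and only if
\begin{enumerate}
\item[(T1)] $A=\bigcup_i(A+\alpha_{f_i})$ for every basic operation $f$, and
\item[(T2)] either $W$ is dense in $\R$, or $W=\varepsilon\Z$ for some $\varepsilon>0$ and $A$ is a coset of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
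$(\Rightarrow)$ An operation with a positive weight shows that $A$ is unbounded above and, being surjective, that $A$ is unbounded below. Taking the other arguments small, we get $A+\alpha_s\subseteq A$ for all places $s$, and (T1) follows from surjectivity. Some weight is negative, since otherwise the sets $A\cap[c,\infty)$ would be closed under translations.

Let $x,y\in W$ have opposite signs. There are numbers $nx+my$ with $n\geq1$, $m\geq0$ arbitrarily close to $0$, so $-x$ lies in the closure of $W$. Hence this closure is a group, and either $W$ is dense or $W=\varepsilon\Z$. In the latter case, $A$ is a union of cosets of $W$. The homomorphism $x\mapsto\varepsilon\lfloor x/\varepsilon\rfloor$ is not constant on $A$, hence it is injective on $A$, and there is only one coset.

$(\Leftarrow)$ We have $A+W\subseteq A$, so $A$ is unbounded in both directions, and (T1) shows that the operations are surjective. Let a congruence $\theta$ contain $(a,b)$, where $a<b$. Translations with small constants give $(a+w,b+w)\in\theta$ for all $w\in W$.

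Every $c\in A$ is a value $f(c_1,\dots,c_n)$ with $n\geq2$. Keep an argument where the maximum is attained, and vary another one. This gives a translation $x\mapsto\max(x+\beta_c,c)$, where $\beta_c$ is a weight. Hence $(c,b+w)\in\theta$ whenever $w\in\beta_c+W$ and $a+w\leq c\leq b+w$. So two elements $c<d$ of $A$ are congruent as soon as the set $\beta_c+\beta_d+W$ meets the interval $[d-b,c-a]$. If $W$ is dense, this holds whenever $d-c<b-a$, and $A$ is dense too. If $A$ is a coset of $W=\varepsilon\Z$, it holds for $d=c+\varepsilon$. In both cases $\theta=A^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a simple reduced entropic algebra with surjective basic operations. If all the operations are unary, then $A$ is isomorphic to
\begin{enumerate}
\item[(U)] $\Z_p$ with operations $x\mapsto x+c_f$, where $p$ is a prime, and $p=2$ or some $c_f\neq0$.
\end{enumerate}
Otherwise $A$ is isomorphic to one of the following:
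\begin{enumerate}
\item[(A)] a subalgebra of an affine algebra over a field $F$ that is generated as a ring by the weights and their inverses;
\item[(F)] a flat algebra over an abelian group that is generated as a monoid by the weights;
\item[(T)] a non-empty subalgebra of a tropical algebra that satisfies {\rm(T1)} and {\rm(T2)}.
\end{enumerate}
Conversely, the algebras {\rm(U)} are simple, and so are the algebras {\rm(F)} and {\rm(T)} with a non-unary operation. If the type is finite, then in {\rm(A)} the field is finite, the subalgebra is all of $F$, and every such algebra with a non-unary operation is simple.
\end{theorem}

\begin{proof}
Suppose that all operations are unary. They are surjective endomorphisms of a simple algebra, so they are commuting permutations. The orbits of the group that they generate form a congruence. If the group is trivial, then $|A|=2$. Otherwise it is transitive and abelian, hence regular. The cosets of any subgroup form a congruence, so the group has prime order. This gives (U), and those algebras are clearly simple.

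For the rest, apply Proposition \ref{prop:flat} if $A$ has an absorbing element. If it has none, apply Propositions \ref{prop:affine} and \ref{prop:tropical}, followed by Lemmas \ref{lem:finite} and \ref{lem:line}.
\end{proof}

For infinite types, we do not determine which of the subalgebras in (A) are simple. Proper ones do occur, such as the positive reals with addition and all positive scalars.

The image of the operation of an algebra with a single operation is closed under translations. In a simple algebra, that operation is therefore constant or surjective. So Theorem \ref{thm:main} lists all simple entropic algebras with one operation, of any arity. We spell out the binary case.

\begin{corollary}\label{cor:groupoids}
Up to isomorphism, the simple medial groupoids are exactly the following:
\begin{enumerate}
\item $\{0,1\}$ with $xy=0$, with $xy=x$, or with $xy=y$;
\item $\Z_p$, for a prime $p$, with $xy=x+1$ or with $xy=y+1$;
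\item a finite field with $xy=\alpha x+\beta y+c$, where $\alpha,\beta$ are non-zero and generate the field;
\item the flat groupoid over an abelian group that is generated as a monoid by the weights $\alpha,\beta$;
\item $\Z$ with $xy=\max(x+\alpha,y+\beta)$, where $\alpha,\beta$ are coprime integers and $\alpha\beta<0$;
\item a non-empty set $A\subseteq\R$ with $xy=\max(x+\alpha,y+\beta)$, where $\alpha/\beta$ is negative and irrational, and $A=(A+\alpha)\cup(A+\beta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A simple groupoid with constant multiplication has two elements. In all other cases, discard the inessential variable if there is one, and apply Theorem \ref{thm:main}. In (5), we have rescaled and shifted a coset of $\varepsilon\Z$.
\end{proof}

\begin{corollary}
A simple medial groupoid has at most $2^{\aleph_0}$ elements. There are exactly $2^{2^{\aleph_0}}$ simple medial groupoids up to isomorphism.
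\end{corollary}

\begin{proof}
Both upper bounds follow from the list. Fix $\alpha,\beta$ as in (6). Every non-empty union of cosets of $\Z\alpha+\Z\beta$ is an admissible set $A$, which gives $2^{2^{\aleph_0}}$ sets. In each of them, $x+\alpha$ is the only value taken more than once by $y\mapsto xy$, and $x+\beta$ is characterized dually. Further, $x\leq y$ if and only if the groupoid product of $y+\beta$ and $x+\alpha$ is $y+\alpha+\beta$. So an isomorphism between two of these groupoids is increasing and commutes with a dense set of shifts. It is therefore a shift itself, and each isomorphism class contains at most $2^{\aleph_0}$ of our sets.
\end{proof}

\begin{remark}
If $A$ is idempotent, then (T) is impossible and the group in (F) is trivial. If one of the operations is a semilattice operation, then (U) and (A) are impossible. These are the two situations considered in \cite{Kea} and in \cite{Jez,Mar}, respectively.
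\end{remark}

\section{A note on non-surjective operations}\label{sec:note}

The \emph{diagonal} of a basic operation $f$ is the mapping $\delta_f(x)=f(x,\dots,x)$. In an entropic algebra, the diagonals are commuting endomorphisms. If one of them is constant, its value forms a one-element subalgebra.

\begin{theorem}\label{thm:general}
Let $A$ be a simple reduced entropic algebra in which every basic operation with a constant diagonal is surjective. (This holds, in particular, if $A$ has no one-element subalgebra.) Then $A$ embeds into one of the simple algebras of Theorem \ref{thm:main}, and hence into an affine, a flat or a tropical algebra. If the type is countable, then $|A|\leq2^{\aleph_0}$.
\end{theorem}

\begin{proof}
By simplicity, the non-constant diagonals are injective. Let $U$ be the commutative monoid that they generate. Let $B$ be the set of fractions $a/u$, with $a\in A$ and $u\in U$, where $a/u=a'/u'$ if and only if $u'(a)=u(a')$. Put
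$$f(a_1/u,\dots,a_n/u)=f(a_1,\dots,a_n)/u.$$
Then $B$ is the directed union of the subalgebras $\{a/u:a\in A\}$, each isomorphic to $A$. So $B$ is simple, reduced and entropic. An operation that is surjective on $A$ is surjective on $B$. For any other $f$, we have $\delta_f\in U$, and $a/u=f(x,\dots,x)$ for $x=a/(\delta_fu)$. Thus Theorem \ref{thm:main} applies to $B$. For a countable type, the field in (A) and the group in (F) are countable.
\end{proof}

The hypothesis cannot be removed, and without it no comparable classification is possible.

\begin{example}\label{ex:wild}
Let $(Q,*)$ be any quasigroup. Let $A$ consist of an element $o$ and two copies $Q_i=\{x_i:x\in Q\}$, $i=1,2$, of $Q$. Define two binary operations by
$$f(x_1,y_2)=(x*y)_1,\qquad g(x_1,x_2)=x_2\qquad(x,y\in Q),$$
with all other values equal to $o$. Both operations take the value $o$ on any two values of $f$, and on any two values of $g$. So both sides of every entropic identity equal $o$, and $A$ is entropic.

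Suppose that a congruence identifies some $x_i$ with another element. A translation of $g$ shows that $x_2$ is congruent to $o$. Then $(y*x)_1$ is congruent to $o$ for all $y$, so all of $Q_1$ is, and by $g$ so is all of $Q_2$. Hence $A$ is simple.

The sets $Q_1$, $Q_2$ and the bijection between them can be read off from $f$ and $g$, so $A$ determines $Q$ up to isomorphism. Thus there are arbitrarily large simple entropic algebras with two binary operations, and a classification of them would include a classification of all quasigroups.
\end{example}

\end{document}
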